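\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Circuit relations and flat connections]{Circuit relations and flat connections near the toric boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D05; Secondary 14M25, 53D37}

\begin{abstract}
We give a short proof of the circuit relation of Diemer, Katzarkov and Kerr in the symplectic mapping class group of a toric hypersurface, for extended circuits of every signature and dimension. After small monomials are cut off, the circuit pencil has an explicit connection that is flat near its base locus. The relation then follows from one identity between affine functions on the Newton polytope. This identity also corrects the angle of the boundary twist when two circuit coefficients of opposite sign have a common factor.
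\end{abstract}

\maketitle

\section{Introduction}

Many relations in the mapping class group of a surface come from algebraic geometry. The lantern and star relations \cite{FM}, for instance, can be read from pencils of curves, where the monodromies multiply to a twist about the base points. The same principle holds for Lefschetz pencils in every dimension \cite{Auroux, Gompf}; see \cite{AA, Avdek} for fractional twists and further examples. Diemer, Katzarkov and Kerr \cite{DKK} found a toric version, in which fibers break into components and the base locus has crossings and orbifold points. The aim of this paper is to give a short proof of their relation.

Let $A \subset \Z^d$ be a set of $d+2$ points that affinely generates the lattice, and let $Q$ be its convex hull. Up to the torus action, the general hypersurfaces with monomials in $A$ form a pencil with three special members. The proof in \cite{DKK} compactifies this pencil using secondary and Lafforgue stacks, builds local models for its singularities, and applies a fiber sequence of framed symplectomorphism groups to reduce the relation to a Chern number. We know of no other proof.

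We work instead in the fixed toric stack $\X_Q$. Cutting off each monomial where it is very small makes the hypersurfaces circle invariant near the boundary. Near the base locus, a rotation of the pencil parameter can then be undone by a toric Hamiltonian flow, and this gives a connection that is flat there. Along a given facet, the Hamiltonians suited to the two ends of the pencil are affine functions on $Q$. Their difference generates the boundary twist. The whole argument uses a single estimate.

The tools have precedents. The cutoff is a variant of the tropical localization of Mikhalkin \cite{Mikhalkin} and Abouzaid \cite{Abouzaid}, and like Abouzaid we justify it by Donaldson's criterion \cite{Donaldson}. Degeneration monodromy is described by torus translations in \cite{Zharkov, DKK, Yamamoto}. The closest precedent for our Hamiltonian is Hanlon's twisting Hamiltonian \cite{Hanlon}, which likewise compensates near infinity for the rotation of a coefficient.

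The following is a short form of Theorem~\ref{thm:main}, which corresponds to \cite[Theorems~1.1 and~2.14]{DKK}.

\begin{thm}
Let $(c_0, \ldots, c_{d+1})$ be the primitive affine relation of $A$, and let $\cZ \subset \X_Q$ be a general hypersurface with monomials in $A$, with its boundary put in standard form. The monodromies $T_0, T_\infty$ of the two hypersurface degenerations and the monodromy $T_1$ of the stratified Morse singularity satisfy
\[ T_0 T_1 T_\infty = \tau(\mathbf{x}) \]
in the framed symplectic mapping class group of $(\cZ, \partial \cZ)$. For each pair $c_i > 0 > c_j$, the map $\tau(\mathbf{x})$ twists through $2\pi / \lcm(c_i, |c_j|)$ about the corresponding boundary divisor.
\end{thm}

The angle printed in \cite[Theorem~2.14]{DKK} is $\gcd(c_i, |c_j|)$ times ours. The two agree when these pairs are coprime, as in the three examples worked out there. In general the printed angle must be corrected, as Example~\ref{eg:gcd} shows. We cite \cite{DKK} for definitions and comparison only; none of its results enters the proof.

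\section{The circuit relation}

We first describe the pencil and its special members. We then define the framed monodromies and prove the relation, and finish with the case of curves. Our toric conventions and the estimate for the cutoff are in Appendix~\ref{sec:toric}.

\subsection{Circuit pencils}

Let $A = \{a_0, \ldots, a_{d+1}\}$ affinely generate $\Z^d$. In the language of \cite{DKK}, this is an extended circuit with $K_{\mathcal{A}} = 0$. Its affine relations are generated by a primitive vector $\mathbf{c}$, with $\sum c_n = 0$ and $\sum c_n a_n = 0$. Split the indices into $I_+, I_-, I_0$ by the sign of $c_n$. The letters $i, j, k$ always denote elements of these three sets, in that order.

Evaluation on $A$ identifies affine functions on $\R^d$ with vectors in $\R^{d+2}$ orthogonal to $\mathbf{c}$, and integral functions with integral vectors. The facets of $Q = \Conv(A)$ correspond to the extreme rays of the cone of nonnegative vectors orthogonal to $\mathbf{c}$. In the standard basis $e_n$, these rays have primitive generators
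\[ h_{ij} = \frac{|c_j| e_i + c_i e_j}{\gcd(c_i, |c_j|)}, \qquad h_k = e_k . \]
We write $h_b$ for any one of these functions and $D_b$ for its toric divisor. Following \cite{DKK}, we call the divisors $D_{ij}$ \emph{rigid}.

Choose $w \in \Z^{d+2}$ with $\sum c_n w_n = 1$. For $n \notin I_0$, the vector
\[ \varsigma_n = w - e_n / c_n \]
is orthogonal to $\mathbf{c}$, so it is an affine function. The identity behind the circuit relation is
\begin{equation} \label{eq:key}
\varsigma_j - \varsigma_i = \frac{e_i}{c_i} + \frac{e_j}{|c_j|} = \frac{h_{ij}}{\ell_{ij}}, \qquad \ell_{ij} := \lcm(c_i, |c_j|).
\end{equation}

Let $\X$ be the orbifold locus of $\X_Q$, which is all of $\X_Q$ when $Q$ is simple. It has a standard K\"ahler form $\omega$, and we pull functions on $Q$ back to $\X$ by the moment map. Hamiltonian vector fields are defined by $\iota_{\xi_H} \omega = dH$. Thus the time $s$ flow of an affine function $h$ is the torus element $\exp(-\ii\, s\, dh)$.

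Let $s_n$ be the section given by the monomial $z^{a_n}$. It vanishes to order $h_b(a_n)$ along $D_b$. Fix $u_n \in \C^*$ with $\prod u_n^{c_n} = 1$, and define the \emph{circuit pencil}
\[ \Y_t = \Big\{ \sum f_n = 0 \Big\} \subset \X, \qquad f_n = u_n t^{w_n} s_n, \qquad t \in \C^*. \]
Every hypersurface with nonzero coefficients is $\Y_{t_0}$ for some $u$ and $t_0$. Since $t = \prod f_n^{c_n}$, this is the pencil of \cite[Section~2.1]{DKK}. Put $c_A = \prod_{n \notin I_0} c_n^{c_n}$. The next proposition is known \cite{GKZ, DKK}, and we include a proof.

\begin{prop} \label{prop:special}
At $t = 0$ and $t = \infty$ the pencil is the hypersurface degeneration given by the triangulation $\{\Conv(A \setminus \{a_n\})\}$, with $n \in I_+$ and $n \in I_-$ respectively. Over $\C^*$, the fibers are transverse to all torus orbits except at one point. This point lies over $c_A$ and is a stratified Morse singularity of $t$.
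\end{prop}

\begin{proof}
The integral affine functions and $w$ together generate $\Z^{d+2}$, so the points $(a_n, w_n)$ span a unimodular simplex. By definition, the degenerations at $0$ and $\infty$ are given by its lower and upper facets. The facet opposite $(a_n, w_n)$ is vertical if $c_n = 0$. Otherwise it lies on the graph of $\varsigma_n$, and is lower or upper according as $c_n > 0$ or $c_n < 0$. This proves the first claim.

Transversality fails exactly where $\sum_n h(a_n) f_n = 0$ for all affine $h$. The $h_b$ span the affine functions, and the $f_n$ have no common zero on $\X_Q$. Hence, at any point of $\X_Q \times \C^*$,
\begin{equation} \label{eq:crit}
\sum_n h_b(a_n) f_n = 0 \text{ for all } b \quad \Longleftrightarrow \quad (f_n) \in \C^* \mathbf{c}.
\end{equation}
In that case the point lies on no rigid divisor, and $t = c_A$.

Off the rigid divisors, $(z, t) \mapsto [f_0 : \cdots : f_{d+1}]$ is an isomorphism onto the set $\{f_n \neq 0 \text{ for } n \notin I_0\} \subset \mathbb{P}^{d+1}$, because the simplex is unimodular and $h_k = e_k$. So there is exactly one such point. Near it write $f_n = c_n (1 + g_n)$ for $n \notin I_0$, with one $g_n$ normalized to zero. On the hyperplane $\sum f_n = 0$,
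\[ \log (t / c_A) = \sum c_n \log (1 + g_n) = - \sum_k f_k - \frac{1}{2} \sum c_n g_n^2 + O(|g|^3). \]
Each boundary coordinate $f_k$ has a nonzero coefficient. The form $\sum c_n g_n^2$ is nondegenerate on $\C^{I_+ \cup I_-}$ and $\mathbf{1} = (1, \ldots, 1)$ is isotropic. So the form is nondegenerate on $\mathbf{1}^\perp / \C \mathbf{1}$, which is the tangent space of the stratum where all $f_k$ vanish. These two properties define a stratified Morse singularity.
\end{proof}

The component of a degenerate fiber belonging to $\Conv(A \setminus \{a_n\})$ is seen in the orbifold chart $t = (t')^{c_n}$, $z' = t^{d\varsigma_n} \cdot z$. There the pencil becomes
\begin{equation} \label{eq:chart}
\sum_{m \neq n} u_m (z')^{a_m} + t' u_n (z')^{a_n} = 0 ,
\end{equation}
which extends over $t' = 0$. With $\theta = \arg t$, the lift of $\partial_\theta$ that keeps $z'$ fixed is
\[ v_n = \partial_\theta + \xi_{\varsigma_n}. \]
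Up to a common phase, the flow of $v_n$ rotates $f_n$ and fixes every other $f_m$.

\subsection{Framed monodromy}

Fix a base point $t_0 \neq c_A$ and a closed annulus $\bar{B} = \{R^{-1} \leq |t| \leq R\}$ with $t_0$ and $c_A$ in its interior. Removing a small open disc about $c_A$ leaves a pair of pants $B$. Let $\delta_0, \delta_1, \delta_\infty$ be loops that run from $t_0$ to a boundary circle of $B$, go once positively around $0$, $c_A$, $\infty$ respectively, and return along the same path. We choose them so that $\delta_\infty$, followed by $\delta_1$ and then $\delta_0$, is contractible in $B$.

Boundary twists are defined when the boundary is \emph{standard}, so that there are commuting Hamiltonian rotations about its components. In general a normal crossing divisor has this property only after a deformation \cite{FMZ}. We use the explicit deformation
\[ \cZ_t = \Big\{ \sum \chi(|s_n|) f_n = 0 \Big\} \subset \X . \]

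\begin{lem} \label{lem:cutoff}
There is a smooth cutoff function $\chi$ such that, for all small $\eps > 0$:
\begin{enumerate}
\item[(i)] $\chi(|s_n|) = 0$ on $\{h_b < \eps\}$ whenever $h_b(a_n) > 0$;
\item[(ii)] $\cZ_t$ is transversely cut out and symplectic for $t \in B$, and its part in $\{\min h_{ij} < \eps\}$ has these properties for all $t \in \bar{B}$;
\item[(iii)] over $B$, the family $\Y_t$ is carried to $\cZ_t$ by an isotopy through symplectic hypersurfaces that preserves each torus orbit.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{sec:cutoff}. By (iii), $\cZ := \cZ_{t_0}$ is the hypersurface $\Y_{t_0}$, with the same boundary and a deformed symplectic form. By (i), the rotation $\xi_{h_b}$ about $D_b$ is tangent to $\cZ_t$ where $h_b < \eps$.

As in \cite[Appendix~B.1]{DKK}, let $\Symp(\cZ, \partial \cZ)$ be the group of symplectomorphisms preserving every function $\min(h_b, \eps)$. Fix a smooth nondecreasing function $\lambda$ with $\lambda(r) = r$ for $r \leq \eps/2$ and $\lambda$ constant for $r \geq \eps$. The \emph{boundary twist} $\tau(\mathbf{x})$ is the time one flow of $\sum x_{ij} \lambda(h_{ij})$. It is central in $\Symp(\cZ, \partial \cZ)$. The framed subgroup $\Symp^{\mathbf{F}}(\cZ, \partial \cZ)$ consists of the maps whose derivative along the rigid divisors lies in a prescribed group $\mathbf{F}$. Our isotopy will be stationary near these divisors, so the choice of $\mathbf{F}$ will not matter.

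When $Q$ is not simple, one also wants these maps to lift to toric resolutions. This is automatic. Symplectically, a resolution is obtained by cutting \cite{Lerman} along hyperplanes $h = r$, where $h$ is a positive combination of some $h_b$ with a common zero on $Q$. For small $r$, all these $h_b$ are less than $\eps$ on $\{h < 2r\}$. So every map or isotopy in $\Symp(\cZ, \partial \cZ)$ preserves $h$ there, commutes with its flow, and descends to the cut.

Let $E = \{(z, t) : t \in B,\ z \in \cZ_t\}$. A \emph{connection} is a closed two-form $\Omega$ on $E$ that restricts to $\omega$ on the fibers and satisfies $\iota_{\xi_{h_b}} \Omega = dh_b$ where $h_b < \eps$. For example, $\omega + d(H\, d\theta)$ is a connection for every smooth function $H$ on $Q \times B$. A vector is horizontal if it is $\Omega$-orthogonal to the fiber. Each $\min(h_b, \eps)$ is constant along a horizontal path, so such a path stays in a compact part of one torus orbit. Parallel transport $\mathbf{P}$ therefore exists along every path in $B$. It is symplectic because $\Omega$ is closed \cite[Chapter~6]{MS}, and it varies continuously with the path and with $\Omega$. Put
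\[ T_\nu = \mathbf{P}(\delta_\nu) \in \Symp(\cZ, \partial \cZ), \qquad \nu = 0, 1, \infty . \]
Connections form a convex set, so the unframed classes of these maps do not depend on $\Omega$.

It remains to fix the framing. Set $\eps' = \eps / (2 \max \ell_{ij})$ and
\begin{align*}
U &= \{ \varsigma_j - \varsigma_i < \eps' \text{ for some } i, j \}, \\
U_{ij} &= U \cap \{ h_{i'j'} \geq \eps \text{ for all } (i', j') \neq (i, j) \}.
\end{align*}
By \eqref{eq:key}, $U$ is a neighborhood of the whole rigid boundary, and $h_{ij} < \eps/2$ on $U_{ij}$. Thus $U_{ij}$ is the part of $U$ around $D_{ij}$ and away from the other rigid divisors. Parallel transport preserves these sets.

Around each special value, the framing of $D_{ij}$ should be the one that extends over the special fiber. The facet $\{h_{ij} = 0\}$ lies in the cell $\Conv(A \setminus \{a_i\})$ at $t = 0$, and in the cell $\Conv(A \setminus \{a_j\})$ at $t = \infty$. By \eqref{eq:chart}, transport on $U_{ij}$ should then follow $v_i$ around $0$ and $v_j$ around $\infty$. These two fields differ by a rotation about $D_{ij}$. To interpolate between them, fix a smooth function $\beta$ on $B$ that is $1$ near the outer circle and $0$ near the other two.

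\begin{defn} \label{defn:framed}
A connection is \emph{framed} if on each $U_{ij}$ it has the same horizontal spaces as
\[ \omega + d \big( ((1 - \beta) \varsigma_i + \beta \varsigma_j)\, d\theta \big). \]
\end{defn}

On $U_{ij}$, such a connection extends across $c_A$ by Lemma~\ref{lem:cutoff}(ii). Its monodromies around the inner and outer circles are the finite order torus elements $\exp(-2\pi \ii\, d\varsigma_i)$ and $\exp(2\pi \ii\, d\varsigma_j)$. This is the normalization of degeneration monodromy in \cite[Appendix~B.2]{DKK}.

\begin{thm} \label{thm:main}
Let $A$ be an extended circuit that affinely generates $\Z^d$, and put
\[ \mathbf{x} = \left( - \frac{2\pi}{\lcm(c_i, |c_j|)} : c_i > 0 > c_j \right). \]
There is a framed connection for which $T_1$ is the identity on $U$, and $T_0 T_1 T_\infty$ is joined to $\tau(\mathbf{x})$ by an isotopy in $\Symp(\cZ, \partial \cZ)$ that is stationary on $U$. In particular,
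\[ T_0 T_1 T_\infty = \tau(\mathbf{x}) \quad \text{in } \pi_0 \big( \Symp^{\mathbf{F}}(\cZ, \partial \cZ) \big) \]
for every $\mathbf{F}$ containing the derivative of $\tau(\mathbf{x})$. Any other framed connection gives the same three maps $T_\nu$, up to isotopies stationary on $\bigcup U_{ij}$.
\end{thm}

\begin{proof}
We first construct a connection that is flat on $U$. Let $\eta = \max_i \varsigma_i$, and let $H$ be its convolution with a nonnegative bump function of mass one. If the bump is supported close enough to the origin, then at every point $dH$ is a convex combination of those $d\varsigma_{i'}$, $i' \in I_+$, for which $\varsigma_{i'} > \eta - \eps'$.

Take a point of $U$, where $\varsigma_j - \varsigma_i < \eps'$ say. Every such $i'$ satisfies $\varsigma_j - \varsigma_{i'} < 2\eps'$, so $h_{i'j} < \eps$ by \eqref{eq:key}. On $U_{ij}$ this forces $i' = i$, whence
\begin{equation} \label{eq:dH}
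dH = d\varsigma_i \quad \text{on } U_{ij}.
\end{equation}
At any point of $U$ it shows, by Lemma~\ref{lem:cutoff}(i), that $f_{i'}$ has been cut off nearby, so that $v_{i'}$ is tangent to $E$. Therefore the convex combination
\[ v = \partial_\theta + \xi_H \]
of these fields is tangent to $E$ on $U$.

Let $\Omega_0 = \omega + dH \wedge d\theta$, with parallel transport $\mathbf{P}_0$. Since $dH(v) = 0$, we have $\iota_v \Omega_0 = dH - dH = 0$. So on $U$ each horizontal two-plane contains the null vector $v$. The plane is then isotropic, and hence equals the kernel of $\Omega_0$. As $\Omega_0$ is closed, its kernel is integrable. Thus on $U$ the transport $\mathbf{P}_0$ depends only on the homotopy class of a path. By Lemma~\ref{lem:cutoff}(ii) this argument is valid over all of $\bar{B}$, so $\mathbf{P}_0(\delta_1)$ is the identity on $U$. Contracting the product of the three loops in $B$ gives an isotopy
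\begin{equation} \label{eq:trivial}
\mathbf{P}_0(\delta_0)\, \mathbf{P}_0(\delta_1)\, \mathbf{P}_0(\delta_\infty) \simeq \mathrm{id}
\end{equation}
that is stationary on $U$.

Next we correct the framing at infinity. Put
\[ \rho = \sum_{i,j} \frac{\lambda(h_{ij})}{\ell_{ij}}, \qquad \Omega = \Omega_0 + d(\rho \beta\, d\theta). \]
On $U_{ij}$, equation \eqref{eq:key} gives $d\rho = d\varsigma_j - d\varsigma_i$. Together with \eqref{eq:dH}, this shows that $\Omega$ is framed, since multiples of $d\beta \wedge d\theta$ do not affect horizontal spaces.

If $V$ is horizontal for $\Omega_0$, then $V + \beta\, d\theta(V)\, \xi_\rho$ is horizontal for $\Omega$. Moreover $\mathbf{P}_0$ is symplectic and preserves $\rho$, so it commutes with the flow $\phi^s$ of $\xi_\rho$. Hence
\[ \mathbf{P}(\delta) = \phi^{s} \circ \mathbf{P}_0(\delta), \qquad s = \int_\delta \beta\, d\theta , \]
for every path $\delta$. For $\delta_0, \delta_1, \delta_\infty$ the integral is $0, 0, -2\pi$. Since $\phi^{-2\pi} = \tau(\mathbf{x})$, multiplying \eqref{eq:trivial} by $\tau(\mathbf{x})$ gives the required isotopy.

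Finally, join any other framed connection to $\Omega$ by a line segment. The horizontal spaces on $\bigcup U_{ij}$ are constant along it, which proves the last claim.
\end{proof}

\subsection{Examples in dimension $1$}

When $d = 2$, the hypersurface $\cZ$ is a curve, and $\tau(\mathbf{x})$ is the fraction $1/\ell_{ij}$ of a right-handed Dehn twist about each point of $\cZ \cap D_{ij}$. For $\mathbf{c} = (1,-1,1,-1)$, $(3,-1,-1,-1)$ and $(2,-1,-1,0)$ this fraction is $1$, $1/3$ and $1/2$. These give the lantern relation, the star relation and the degenerate example of \cite[Section~2.2]{DKK}. In the next example two coefficients of opposite sign share a factor.

\begin{eg} \label{eg:gcd}
Let $A = \{(0,1), (0,2), (1,0), (-1,0)\}$, so that $\mathbf{c} = (4,-2,-1,-1)$. With $w = (0,0,0,-1)$ the pencil is
\[ z_2 + z_2^2 + z_1 + t^{-1} z_1^{-1} = 0 . \]
It meets $D_{01} = \{z_2 = 0\}$ in the two points $z_1^2 = -1/t$. We have $d\varsigma_0 = (\frac12, \frac14)$ and $d\varsigma_1 = (\frac12, \frac12)$. So near these points the two degeneration monodromies are
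\[ (z_1, z_2) \mapsto (-z_1, -\ii\, z_2), \qquad (z_1, z_2) \mapsto (-z_1, -z_2), \]
while $T_1$ is the identity. The product is $(z_1, z_2) \mapsto (z_1, \ii\, z_2)$. This is a quarter turn, in agreement with $\ell_{01} = 4$, whereas the coefficient $\gcd / \lcm$ of \cite{DKK} gives a half turn.

The factor arises because the boundary curve $z_1^2 = -1/t$ is a connected double cover of the base. The computation in \cite{DKK} treats it as a section, so its Chern number records the sum of the twists at the two points.
\end{eg}

\appendix

\section{Toric preliminaries} \label{sec:toric}

This appendix recalls the symplectic quotient description of $\X$ and uses it to prove Lemma~\ref{lem:cutoff}.

\subsection{Basic definitions}

We follow \cite{Audin, BGL}. Let $\bar{Q}$ be the set of facets of $Q$, and let $G$ be the kernel of the homomorphism $(S^1)^{\bar{Q}} \to (S^1)^d$ given by the vectors $dh_b$. The compact set
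\[ N = \big\{ y \in \C^{\bar{Q}} : \text{there is } q \in Q \text{ with } \tfrac12 |y_b|^2 = h_b(q) \text{ for all } b \big\} \]
is a level of the moment map of $G$. The K\"ahler orbifold $\X$ is the quotient by $G$ of the set of points of $N$ with finite stabilizer. Its moment map is $y \mapsto q$.

The tangent space of $\X$ at $y$ is the orthogonal complement $W_y$ of the $G$-orbit in $T_y N$, which is a complex subspace of $\C^{\bar{Q}}$. For $\zeta \in \C^{\bar{Q}}$, let $\hat{\zeta}$ be the orthogonal projection of $(\zeta_b y_b)_b$ to $W_y$. The fields $\hat{\zeta}$ generate the complex torus action on $\X$. The map $\zeta \mapsto \hat{\zeta}$ is complex linear, and its norm is bounded uniformly in $y$.

The sections $s_n$ are the monomials $\prod_b y_b^{h_b(a_n)}$, which all transform by the same character of $G$. By $|s_n|$ we mean the modulus on $N$. They have no common zero there, since every face of $Q$ contains a point of $A$.

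\subsection{Straightening the boundary} \label{sec:cutoff}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
The subset of $N \times \bar{B}$ where the conditions in \eqref{eq:crit} hold is compact, lies over $c_A$, and misses every $\{h_{ij} = 0\}$. So for some $\eps_0 > 0$ it misses the compact set
\[ C = \{ (y, t) \in N \times \bar{B} : t \in B \text{ or } \min h_{ij} \leq \eps_0 \}. \]
Hence there is $m > 0$ with
\begin{equation} \label{eq:lower}
\max_b \Big| \sum_n h_b(a_n) f_n \Big| \geq 2m \quad \text{on } C.
\end{equation}

Given $\kappa > 0$, choose a smooth $\chi : [0, \infty) \to [0,1]$ that vanishes near $0$, equals $1$ on $[\kappa, \infty)$, and satisfies $|r \chi'(r)| \leq \kappa$. A slowly varying function of $\log r$ will do. For $\sigma \in [0,1]$ put $\chi_\sigma = 1 - \sigma + \sigma \chi$ and
\[ F = \sum_n \chi_\sigma(|s_n|) f_n , \]
which defines $\Y_t$ for $\sigma = 0$ and $\cZ_t$ for $\sigma = 1$. Differentiating in $y$ gives
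\[ dF = \sum_n \chi_\sigma(|s_n|)\, df_n + \sigma \sum_n \chi'(|s_n|) f_n\, d|s_n| . \]
The first sum is complex linear. The second is $O(\kappa)$, uniformly on $C$ and in $\sigma$, because $f_n / s_n$ and $ds_n$ are bounded. So $\bar{\partial} F = O(\kappa)$. On the other hand, the derivative of $F$ under rotation of $y_b$ is
\[ \ii \sum_n h_b(a_n) \chi_\sigma(|s_n|) f_n = \ii \sum_n h_b(a_n) f_n + O(\kappa). \]
For small $\kappa$, this has modulus at least $m$ for some $b$, by \eqref{eq:lower}.

Now take a zero of $F$ in $C$ with finite stabilizer. There $dF$ kills the $G$-orbit, and the rotations are tangent to $N$. So the real linear map $L(\zeta) = dF(\hat{\zeta})$ has norm at least $m$, and the norm of $dF|_{W_y}$ has a positive lower bound independent of $\kappa$. The antilinear parts of both maps are $O(\kappa)$. We can therefore fix $\kappa$ so small that $|\bar{\partial} F| < |\partial F|$ on $W_y$, and $L$ is onto with a uniformly bounded right inverse.

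The Poisson bracket of $\operatorname{Re} F$ and $\operatorname{Im} F$ is a nonzero multiple of $|\partial F|^2 - |\bar{\partial} F|^2$. Thus the zero set is transversely cut out and symplectic for every $\sigma$; this is Donaldson's criterion \cite{Donaldson}. It proves (ii) for $\eps \leq \eps_0$.

For (iii), let $\zeta$ be the shortest solution of $L(\zeta) = -\partial_\sigma F$. It is smooth, $G$-invariant and bounded, and $\partial_\sigma + \hat{\zeta}$ is tangent to $\{F = 0\}$. Along a trajectory, the initial point is moved by a bounded path in the complex torus. So the trajectory stays in a compact part of one orbit and exists for $0 \leq \sigma \leq 1$. This flow is the required isotopy.

Finally, if $h_b(a_n) > 0$, then $|s_n| \to 0$ uniformly as $h_b \to 0$. Since $\chi$ vanishes near $0$, (i) holds for all small $\eps$.
\end{proof}

\end{document}
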